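\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\om}{\omega}

\begin{document}

\title[One addition formula for the whole hierarchy]{Characterizing the mToda and multicomponent KP hierarchies by one addition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a converse of the determinant addition formulas of the modified Toda (mToda) hierarchy, in the wider setting of the $N$-component KP and first modified KP (mKP) hierarchies. We first show, for a large class of types, that one formula of any size forces a regular solution to be a tau function up to explicit gauge factors. We also find all nowhere vanishing solutions of the mixed Fay identity of Adler and van Moerbeke. Next, for every $N$, we determine exactly which formulas of Cauchy type are equivalent to the whole hierarchy among regular functions. For $N\geq2$ the smallest ones have size $N$ for KP and $N+1$ for mKP. Finally, we show that every formula of Guan, Wang, Zhang and Cheng that involves all four vertex operators characterizes the Toda or mToda hierarchy, under a nonvanishing condition on determinants.
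\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An addition formula writes a tau function with many Miwa shifts as a determinant of tau functions with few shifts. Guan, Wang, Zhang and Cheng \cite{GWZC} recently obtained a four-parameter family of such formulas for the mToda hierarchy \cite{Rui}, containing higher Fay identities of Adler and van Moerbeke \cite{AvM}. Their theorem says that the hierarchy implies the formulas. Here we ask when a single formula implies the hierarchy, and we allow any number of components.

\subsection{The $N$-component hierarchies}
Let $I=\{1,\dots,N\}$ and $\bt=(t^{(\alpha)}_j)_{\alpha\in I,\,j\geq1}$. The shift $[a]_\alpha$ adds $a^j/j$ to $t_j^{(\alpha)}$, and $\xi(\bt^{(\alpha)},z)=\sum_j t^{(\alpha)}_jz^j$. We work with formal power series over $\mathbb C$ in $\bt$ and in parameters $a$. A series is \emph{invertible} if its constant term is not zero.

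In order to use ordinary linear algebra, we evaluate series at $t_j^{(\alpha)}\in\varepsilon^j\mathbb C[[\varepsilon]]$ and $a\in\varepsilon\mathbb C[[\varepsilon]]$. The values lie in the field $\FF=\mathbb C((\varepsilon))$. They determine the series and depend continuously on the arguments, so an identity between series need only be checked for distinct parameters. An invertible series has no zeros.

Let $\Gamma$ be the additive group of pairs $D=(\bn,\bt)$ with charge $\bn\in\mathbb Z^N$, and let $\Gamma_j$ be the subset with $n_1+\dots+n_N=j$. A \emph{point} of component $\alpha$ with parameter $a$ is the element $x=(\mathbf e_\alpha,[a]_\alpha)\in\Gamma_1$. These points form a set $U_\alpha$, and $o_\alpha\in U_\alpha$ is the point with $a=0$. Put $U_J=\bigcup_{\alpha\in J}U_\alpha$ and $U=U_I$.

Throughout, $\tau_0$ and $\tau_1$ are functions on $\Gamma_0$ and $\Gamma_1$, \emph{given at each charge by an invertible series}. For $G=(\bn,\bt)$, $G'=(\bn',\bt')$ and $\mathbf d=\bn-\bn'$, set
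\begin{align*}
\mathcal B_\vartheta(G,G')=\sum_{\gamma\in I}&(-1)^{d_1+\dots+d_{\gamma-1}}\operatorname{Res}_z
z^{d_\gamma-2}e^{\xi(\bt^{(\gamma)}-\bt'^{(\gamma)},z)}\\
&\cdot\tau_0(\bn-\mathbf e_\gamma,\bt-[z^{-1}]_\gamma)\,
\tau_\vartheta(\bn'+\mathbf e_\gamma,\bt'+[z^{-1}]_\gamma).
\end{align*}
The $N$-component KP hierarchy \cite{KvdL} and first mKP hierarchy are
\begin{align}
\mathcal B_0(G,G')&=0,&&G\in\Gamma_1,\ G'\in\Gamma_{-1},\tag{$H_0$}\\
\mathcal B_1(G,G')&=\tau_1(G)\tau_0(G'),&&G\in\Gamma_1,\ G'\in\Gamma_{0}.\tag{$H_1$}
\end{align}
For $N=2$, the substitution
\begin{equation}\label{dict}
\tau_\vartheta\big((n+\vartheta,-n),\bt\big)=(-1)^{n(n-1)/2}\tau_{\vartheta,n}(\bt)
\end{equation}
turns them into the Toda and mToda bilinear equations of \cite{GWZC}.

\subsection{The addition formulas}
To treat both hierarchies together, we adjoin one more point $*$ and write
\[
\tau(D)=\tau_0(D)\quad(D\in\Gamma_0),\qquad \tau(D-*)=\tau_1(D)\quad(D\in\Gamma_1).
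\]
For $\vartheta=0$ the symbol $\tau$ means $\tau_0$ alone, and $U^0=U$. For $\vartheta=1$ it means the pair, and $U^1=U\cup\{*\}$. If $x\in U_\alpha$ and $y\in U_\beta$ have parameters $a$ and $b$, put
\[
E(x,y)=\begin{cases}a-b,&\alpha=\beta,\\ \operatorname{sgn}(\beta-\alpha),&\alpha\neq\beta,\end{cases}
\qquad E(x,*)=-E(*,x)=1.
\]
Let $D\in\Gamma_0$, and let $X=(x_i)$ and $Y=(y_j)$ be lists in $U$ and $U^\vartheta$, with all points distinct. The same letters denote their sums. Define
\[
K_D(x,y)=\frac{\tau(D+x-y)}{E(x,y)\tau(D)},\qquad
C(X,Y)=\frac{\prod_{i<j}E(x_i,x_j)\prod_{i<j}E(y_j,y_i)}{\prod_{i,j}E(x_i,y_j)}.
\]
The addition formula of Cauchy type and size $m$ is
\begin{equation}\label{add}
\det\big(K_D(x_i,y_j)\big)_{1\leq i,j\leq m}=C(X,Y)\,\frac{\tau(D+X-Y)}{\tau(D)}.
\end{equation}
Both sides are alternating in $X$ and in $Y$.

By the \emph{formula of type $(p,q)_\vartheta$} we mean \eqref{add} for all $D$ and all parameters, where $X$ has $p_\alpha$ points in $U_\alpha$, $Y$ has $q_\alpha$ points in $U_\alpha$, and $Y$ contains $*$ exactly when $\vartheta=1$. Thus $m=\sum p_\alpha=\sum q_\alpha+\vartheta$. We always assume $m\geq2$ for a type, and we put
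\[
P=\{\alpha:p_\alpha>0\},\quad Q=\{\alpha:q_\alpha>0\},\quad A=P\setminus Q,\quad B=Q\setminus P.
\]

For any $\tau$, the quotient $\det(K_D(x_i,y_j))/C(X,Y)$ is a power series. Indeed, after multiplication by $\prod E(x_i,y_j)$ the determinant is a series which is alternating in the row parameters of each component, and likewise in the column parameters. We call $\tau$ \emph{regular} if all these quotients are invertible. This condition consists of inequalities only. Every solution of $(H_\vartheta)$ satisfies it, by Proposition \ref{equiv} below. A formula of type $(p,q)_\vartheta$ is \emph{complete} if all its regular solutions satisfy $(H_\vartheta)$.

\subsection{Major results}
Our first theorem solves one addition formula. For $J\subset I$, let $D_J$ be the part of $D$ formed by the charges and times of the components in $J$, with $*_J=0$.

\begin{theorem}\label{structure}
Suppose that $P\cup Q=I$ and $P\cap Q\neq\emptyset$. If $\vartheta=1$, suppose also that $P=I$. A regular $\tau$ satisfies the formula of type $(p,q)_\vartheta$ if and only if
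\[
\tau=\varphi\,\widetilde\tau,\qquad \varphi(D)=f(D_A)\,g(D_B),
\]
where $\widetilde\tau$ solves $(H_\vartheta)$, the functions $f,g$ are invertible, and
\begin{equation}\label{phi}
\varphi(D+X-Y)\,\varphi(D)^{m-1}=\prod_{i=1}^m\varphi(D+x_i-y_i)
\end{equation}
for all $D\in\Gamma_0$ and all $X,Y$ of this type.
\end{theorem}

The mixed identity of Adler and van Moerbeke \cite[Section 4]{AvM} has $P\cap Q=\emptyset$. It can be solved without assuming regularity.

\begin{theorem}\label{avm}
Fix $m\geq2$. Invertible series $\tau_n(\bt)$, $n\in\mathbb Z$, satisfy
\begin{align}
&\det\Big(\tau_{n-1}(\bt-[a_i]_1+[b_j]_2)\Big)_{1\leq i,j\leq m}\nonumber\\
&\quad=\prod_{i<j}(a_i-a_j)(b_i-b_j)\cdot\tau_n(\bt)^{m-1}\,
\tau_{n-m}\Big(\bt-\sum_i[a_i]_1+\sum_j[b_j]_2\Big)\label{avmeq}
\end{align}
if and only if $\tau_n=c_n\widetilde\tau_n$, where $\widetilde\tau_n$ is a Toda tau function and the nonzero constants $c_n$ obey $c_{n-m}c_n^{m-1}=c_{n-1}^m$.
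\end{theorem}

These two theorems lead to our principal result, which covers every $N$ and every type.

\begin{theorem}\label{class}
(I) The formula of type $(p,q)_1$ is complete if and only if $P=I$ and
\begin{itemize}
\item either $Q=I$,
\item or $Q=I\setminus\{\alpha\}$ and $p_\alpha=2$ for some $\alpha$.
\end{itemize}

(II) The formula of type $(p,q)_0$ is complete if and only if, after exchanging $p$ and $q$ if necessary, the condition in (I) holds, or $N=2$, $p=(2,0)$ and $q=(0,2)$.
\end{theorem}

\begin{corollary}\label{size}
For $N\geq2$, the least size of a complete formula is $N$ for $(H_0)$ and $N+1$ for $(H_1)$. In particular, one $3\times3$ formula characterizes the regular mToda tau pairs, and no formula \eqref{add} of size $2$ does.
\end{corollary}

\begin{remark}
For $N=1$, the formula of size $2$ is known to be equivalent to the hierarchy. This is due to Takasaki and Takebe \cite{TT} for KP, and to Noumi and Takebe for mKP (see \cite{Shigyo}). Shigyo \cite{Shigyo} gave direct proofs and asked which equations are the fundamental ones for other hierarchies. For $N\geq2$, the converse results known to us start from systems of lowest-order identities. Teo uses three Fay-like identities for Toda \cite{Teo1} (see also \cite{Takasaki}), and four sets of differential Fay identities for $N$-component KP \cite{Teo2}. The recent works \cite{GWZC,Nakayashiki,SZ} derive further addition formulas from the hierarchies.

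A residue at $x_i=y_j$ lowers the size of \eqref{add} but does not change $p-q$. For $N=1$ residues therefore always lead to size $2$. For $N\geq2$ they do not in general, and a different argument is needed.
\end{remark}

The family in \cite{GWZC} also contains formulas with lists of different lengths. Let $N=2$. Let $X$ have $k$ points, $i$ of them in $U_1$. Let $Y$ have $s$ points of $U$, $l$ of them in $U_1$, together with $*$ if $\vartheta=1$. All points are distinct and different from $o_1$. Put
\[
r=s+\vartheta-k,\qquad \delta=o_1-o_2,\qquad \chi(x)=E(o_2,x)/E(o_1,x).
\]
We extend $(K_D(x,y))_{x\in X,y\in Y}$ to a square matrix $M$ by adding
\begin{align*}
&\text{the rows }\chi(y)^jK_{D+j\delta}(o_1,y),\quad 0\leq j<r,&&\text{if }r>0,\\
&\text{the columns }\chi(x)^jK_{D-j\delta}(x,o_1),\quad 0\leq j<-r,&&\text{if }r<0.
\end{align*}
After \eqref{dict} and a rescaling of rows and columns, Theorem 4 of \cite{GWZC}, in the explicit form of Proposition 3 there, reads
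\begin{equation}\label{pad}
\det M=\pm\,C(X,Y)\left(\frac{\prod_{x\in X}E(x,o_1)}{\prod_{y\in Y}E(o_1,y)}\right)^{r}
\frac{\tau(D+X-Y+ro_1)}{\tau(D)}.
\end{equation}
The parameters of $X$ are their $\lambda^{-1},\kappa^{-1}$, and those of $Y$ are their $\mu^{-1},\nu^{-1}$. The sign is the one produced by the limit in Section \ref{secpad}; its value plays no role in the converse.

\begin{theorem}\label{four}
Fix $\vartheta$ and $(s,k,l,i)$ with $0<l<s$ and $0<i<k$, so that all four vertex operators of \cite{GWZC} occur. Then $\tau$ solves the Toda hierarchy $(\vartheta=0)$ or the mToda hierarchy $(\vartheta=1)$ if and only if both of the following hold:
\begin{itemize}
\item $\tau$ satisfies \eqref{pad} for this one choice of $(s,k,l,i)$;
\item no determinant $\det M$ with the given $r$ and $\vartheta$ vanishes, whatever $D,X,Y$ are.
\end{itemize}
\end{theorem}

\begin{example}
The nonvanishing conditions cannot simply be dropped. Take $N=2$, $\tau_0\equiv1$, $p=(2,1)$ and $q=(1,2)$. Then \eqref{add} is the true identity
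\[
\begin{vmatrix}\frac1{a_1-a}&1&1\\[3pt] \frac1{a_2-a}&1&1\\[3pt] -1&\frac1{b-b_1}&\frac1{b-b_2}\end{vmatrix}
=\frac{(a_2-a_1)(b_2-b_1)}{(a_1-a)(a_2-a)(b-b_1)(b-b_2)}.
\]
But $\tau_0$ does not solve $(H_0)$, because its determinant of type $((2,0),(0,2))_0$ is zero.
\end{example}

\section{Addition formulas and three-term relations}
In this section, we first relate the bilinear equations to three-term relations. Then we show how to extract such relations from one determinant of arbitrary size.

\subsection{The three-term relations}
For $G\in\Gamma_2$, define a skew-symmetric function on $U^\vartheta$ by
\[
\om_G(u,v)=E(u,v)\,\tau(G-u-v),\qquad \om_G(*,*)=0.
\]
It is nonzero for $u\neq v$. We write $[u,v,w,z]$ for the statement
\[
\om_G(u,v)\om_G(w,z)-\om_G(u,w)\om_G(v,z)+\om_G(u,z)\om_G(v,w)=0\quad\text{for all }G.
\]
The order of the four points does not matter. With $G=D+x_1+x_2$, the case $m=2$ of \eqref{add} is exactly $[x_1,x_2,y_1,y_2]$.

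\begin{lemma}\label{skew}
(I) If $[v_0,\cdot,\cdot,\cdot]$ holds for every triple taken from $u,v,w,z$, then $[u,v,w,z]$ holds.

(II) For $y\neq y'$, the function
\begin{equation}\label{hat}
\widehat\om_G(u,v)=\frac{\om_G(y,u)\om_G(y',v)-\om_G(y,v)\om_G(y',u)}{\om_G(y,y')}
\end{equation}
satisfies all three-term relations. The equality $\widehat\om_G(u,v)=\om_G(u,v)$ for all $G$ is equivalent to $[y,y',u,v]$.
\end{lemma}
\begin{proof}
Part (II) is the Pl\"ucker relation for $2\times2$ minors. In (I) we may assume that the five points are distinct. The hypothesis says that
$\om_G(u,v)/(\om_G(v_0,u)\om_G(v_0,v))$ has zero sum around each triangle. Hence it has the form $\zeta(u)-\zeta(v)$ on the four points, and such differences satisfy the three-term relation.
\end{proof}

The next proposition is the multicomponent form of a known equivalence. Its proof follows the method of Shigyo \cite{Shigyo} for $N=1$.

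\begin{proposition}\label{equiv}
The following are equivalent:
\begin{itemize}
\item[(a)] $\tau$ solves $(H_\vartheta)$;
\item[(b)] $[u,v,w,z]$ holds for all points of $U^\vartheta$;
\item[(c)] \eqref{add} holds for all $m$, all $X$ in $U$ and all $Y$ in $U^\vartheta$.
\end{itemize}
\end{proposition}
\begin{proof}
Take distinct points $x_1,\dots,x_{m+1},y_1,\dots,y_{m-1}$, all in $U$ except that $x_{m+1}=*$ when $\vartheta=1$. For $G\in\Gamma_1$ put $G''=G-\sum x_j+\sum y_j$ and $G'=G''+\vartheta\cdot*$. With $w=z^{-1}$ we have
\[
z^{d_\gamma}e^{\xi(\bt^{(\gamma)}-\bt'^{(\gamma)},z)}=\prod_b(w-b)\Big/\prod_a(w-a),
\]
where $a$ and $b$ run over the parameters of the $x_j$ and the $y_j$ in $U_\gamma$. So the $\gamma$-th term of $\mathcal B_\vartheta$ is a sum of residues at $w=a$. Its sign is the product of the factors $E$ that come from other components. Hence $(H_\vartheta)$ at $(G,G')$ becomes
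\begin{equation}\label{res}
\sum_{j=1}^{m+1}\frac{\prod_{i}E(x_j,y_i)}{\prod_{i\neq j}E(x_j,x_i)}\,\tau(G-x_j)\,\tau(G''+x_j)=0.
\end{equation}
For $\vartheta=1$ the last term is $-\tau_1(G)\tau_0(G')$. Every charge difference $\mathbf d$ arises with arbitrarily many $x_j$ in each component, and power sums are algebraically independent. Therefore $(H_\vartheta)$ is equivalent to the set of all equations \eqref{res}.

(a)$\Rightarrow$(b). For $m=2$, \eqref{res} is $[x_1,x_2,x_3,y_1]$. If $\vartheta=1$, this gives the relations that contain $*$, and Lemma \ref{skew}(I) gives the others.

(b)$\Rightarrow$(c). For $y\in U$, the relation $[x,u,y,v]$ can be written as
\begin{equation}\label{schur}
K_D(u,v)-\frac{K_D(u,y)K_D(x,v)}{K_D(x,y)}=\frac{E(x,u)E(v,y)}{E(u,y)E(x,v)}\,K_{D+x-y}(u,v).
\end{equation}
Take the Schur complement of the entry $K_D(x_1,y_1)$, where $y_1\neq*$. Then \eqref{add} follows by induction on $m$.

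(c)$\Rightarrow$(a). Expand \eqref{add} along the column $y_m$, with $y_m=*$ if $\vartheta=1$, and evaluate the cofactors by \eqref{add}. The result is \eqref{res} with $x_{m+1}=y_m$ and $G''=D-y_m$.
\end{proof}

For $\vartheta=0$, replacing $\tau(D)$ by $\tau(-D)$ changes $K_D(x,y)$ into $-K_{-D}(y,x)$. We call this \emph{transposition}. It exchanges the types $(p,q)_0$ and $(q,p)_0$, and it preserves regularity and $(H_0)$.

\subsection{From one determinant to three-term relations}
The argument $D+X-Y$ in \eqref{add} does not change if a point of $Y$ and the base $D$ move together. This gives two kernels with proportional minors of one type. The following lemma compares them.

\begin{lemma}\label{span}
Let $S_\alpha$ be disjoint sets, and let $\alpha_1,\dots,\alpha_m$ $(m\geq2)$ be a list in which every index $\alpha$ occurs. Let $F,F':\bigcup S_\alpha\to\FF^m$ be maps such that each $F(S_\alpha)$ spans $\FF^m$. Suppose that, for some $c\neq0$,
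\[
\det\big(F'(x_1),\dots,F'(x_m)\big)=c\det\big(F(x_1),\dots,F(x_m)\big),\qquad x_i\in S_{\alpha_i}.
\]
Then there are an invertible matrix $T$ and scalars $\theta_\alpha$ with
\[
F'=\theta_\alpha TF\ \text{ on }S_\alpha,\qquad \theta_{\alpha_1}\cdots\theta_{\alpha_m}\det T=c.
\]
If $F$ and $F'$ have the same first coordinate, all $\theta_\alpha$ are equal.
\end{lemma}
\begin{proof}
As $x_2,\dots,x_m$ vary, the linear forms $\det(\,\cdot\,,F(x_2),\dots,F(x_m))$ span the dual of $\FF^m$. So on $S_{\alpha_1}$ each coordinate of $F$ is a linear combination of the coordinates of $F'$. The matrix of these combinations is invertible, since $F(S_{\alpha_1})$ spans $\FF^m$. The same holds in every slot, so $F'=T_\alpha F$ on $S_\alpha$ with $T_\alpha$ invertible.

By multilinearity, $\det(T_{\alpha_1}v_1,\dots,T_{\alpha_m}v_m)=c\det(v_1,\dots,v_m)$ for all vectors $v_i$. Take $v_i=v_j=v$ and leave the other vectors free. We see that $T_{\alpha_i}v$ and $T_{\alpha_j}v$ are parallel for every $v$. Hence the $T_\alpha$ are proportional. If the first coordinates agree, each $T_\alpha$ has first row $(1,0,\dots,0)$, so they are equal.
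\end{proof}

Now let $\tau$ satisfy the formula of type $(p,q)_\vartheta$. Fix $D$ and a list $Y=(y_1,\dots,y_m)$ of this type with $y:=y_1\in U$. Let $y'$ be a further point in the component of $y$. We use two hypotheses, both of which follow from regularity:
\begin{itemize}
\item[(A1)] the functions $K_D(\cdot,y_j)$, $1\leq j\leq m$, are linearly independent on $U_\alpha$ for each $\alpha\in P$;
\item[(A2)] for each $\beta\in Q$ there are infinitely many $z\in U_\beta$ such that $K_D(\cdot,z)$ is not in their span on $U_P$.
\end{itemize}
For $v\in\{y_2,\dots,y_m\}$ put
\[
\eta(u,w)=E(u,w)\,\tau(H+u+w),\qquad H=D-y-v.
\]
Note that $\eta(u,w)\eta(u',w')=\om_G(u,w)\om_G(u',w')$ when $G=H+u+w+u'+w'$. So the three-term relations can be written with $\eta$ in place of $\om$.

\begin{lemma}\label{exchange}
Under (A1) and (A2), there are $h_v,h'_v,h''_v\in\FF$ such that, for all $x\in U_P$,
\begin{equation}\label{lin}
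\eta(x,y')=h_v\,\eta(x,y)+h'_v\,\eta(x,v)+h''_v\,E(x,y)E(x,v)\,\tau_1(D+x).
\end{equation}
The last term is absent if $\vartheta=0$ or $v=*$. If $\vartheta=0$, then moreover
\begin{equation}\label{prod}
\prod_{j=2}^m h_{y_j}=\prod_{j=2}^m\frac{E(y',y_j)\,\tau(D-y+y')}{E(y,y_j)\,\tau(D)}.
\end{equation}
\end{lemma}
\begin{proof}
Put $D'=D-y+y'$ and $Y'=(y'_j)=(y',y_2,\dots,y_m)$. On $U_P$, with the points of $Y$ and $Y'$ removed, define
\[
F_j(x)=K_D(x,y_j),\qquad F'_j(x)=\frac{\tau(D')}{\tau(D)}\,\frac{E(x,y')}{E(x,y)}\,K_{D'}(x,y'_j).
\]
Then $F'_1=F_1$. Since $D'-Y'=D-Y$, formula \eqref{add} gives the hypothesis of Lemma \ref{span}, with $c$ equal to the right side of \eqref{prod}. Hence each $F'_j$ is a linear combination of $F_1,\dots,F_m$, and the matrix of coefficients has determinant $c$.

Let $v=y_j$, and let $y_i\in U$ be a point of $Y$ other than $y$ and $v$. The function $F'_j$ does not depend on $y_i$. Replace $y_i$ by a new point $z$ of the same component, chosen as in (A2). This gives a second expansion of $F_j'$, which does not contain $F_i$. The functions $F_1,\dots,F_m,K_D(\cdot,z)$ are independent, so the coefficient of $F_i$ in the first expansion is zero. Thus
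\[
F'_j=h_vK_D(\cdot,v)+h'_vK_D(\cdot,y)+h''_vK_D(\cdot,*).
\]
Multiplication by $E(x,y)E(x,v)\tau(D)$ gives \eqref{lin}, which extends to the removed points by continuity. For $\vartheta=0$ the matrix of coefficients is triangular with diagonal $1,h_{y_2},\dots,h_{y_m}$. This gives \eqref{prod}.
\end{proof}

\begin{lemma}\label{pivot}
Let $\tau$ be a regular solution of a formula as in Theorem \ref{structure}, and let $\beta\in P\cap Q$. Then $[y,y',x,v]$ holds for all $y,y'\in U_\beta$, $x\in U_P$ and $v\in U_Q$. If $\vartheta=1$, it also holds for $v=*$.
\end{lemma}
\begin{proof}
Suppose first that the last term of \eqref{lin} is zero. Since $\beta\in P$, we may put $x=y$ and $x=y'$ there. We obtain
\begin{equation}\label{coef}
h'_v=\frac{\eta(y,y')}{\eta(y,v)},\qquad h_v=\frac{\eta(y',v)}{\eta(y,v)}.
\end{equation}
With these values, and $D$ arbitrary, \eqref{lin} is $[y,y',x,v]$.

This proves the claim for $v=*$ if $\vartheta=1$. If $\vartheta=0$, it proves the claim for all $v$ in the components of $y_2,\dots,y_m$. In both cases, fix one such point $v_0$. Let $y,y',y''\in U_\beta$ and $x\in U_P$. Every triple taken from these four points has two points in $U_\beta$. So Lemma \ref{skew}(I) gives
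\begin{equation}\label{three}
[y,y',y'',x],\qquad y,y',y''\in U_\beta,\quad x\in U_P.
\end{equation}
This is the claim for $v\in U_\beta$, and the case $\vartheta=0$ is finished.

Let $\vartheta=1$ and $v\in U_Q\setminus U_\beta$. Then $v\in U_P$, because $P=I$. By \eqref{three}, the relation $[y,y',x,v]$ holds for $x\in U_\beta$. So on $U_\beta$ there is an expansion \eqref{lin} without the last term. By (A1) the coefficients are determined by the restriction to $U_\beta$. Hence $h''_v=0$, and the first step applies.
\end{proof}

\section{The solutions of one addition formula}
This section contains the proofs of Theorems \ref{structure} and \ref{avm}. In both, the three-term relations that are still missing hold up to a factor, and a gauge transformation removes this factor.

\subsection{The gauge factors}
Let us {\bf prove Theorem \ref{structure}}. Let $\tau$ be a regular solution of the formula. Choose $\beta\in P\cap Q$, and define $\widehat\om_G$ by \eqref{hat} with $y,y'\in U_\beta$. Write
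\[
\widehat\om_G(u,v)=\rho_G(u,v)\,\om_G(u,v).
\]
By Lemma \ref{pivot},
\begin{equation}\label{one}
\rho_G(u,v)=1\quad\text{unless }u,v\in U_A\text{ or }u,v\in U_B.
\end{equation}
In particular $\widehat\om_G=\om_G$ when one argument lies in $U_\beta$. Since $\widehat\om_G$ satisfies all three-term relations, it follows that it does not depend on the choice of $y,y'$. The function $\rho_G(u,v)$ is symmetric. It is the quotient $\det K/C$ for the rows $y,y'$ and the columns $u,v$ at the base $G-y-y'$, so it is an invertible series.

Next we derive a compatibility condition, of the kind used for Desargues maps by Doliwa \cite{Doliwa}. Let $L\in\Gamma_3$, and let $u,v,w,z\in U$ be distinct. For two of these points define
\[
\psi_{uv}(y)=E(u,y)E(v,y)\,\tau(L-u-v-y),\qquad y\in U_\beta.
\]
The three-term relation of $\widehat\om_{L-z}$ on $u,v,w,y$, multiplied by $E(z,y)$, is
\begin{equation}\label{Lz}
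\widehat\om_{L-z}(v,w)\psi_{uz}+\widehat\om_{L-z}(w,u)\psi_{vz}+\widehat\om_{L-z}(u,v)\psi_{wz}=0.
\end{equation}
In the same way,
\begin{align*}
\widehat\om_{L-u}(v,w)\psi_{uz}&=\widehat\om_{L-u}(z,w)\psi_{uv}+\widehat\om_{L-u}(v,z)\psi_{uw},\\
\widehat\om_{L-v}(w,u)\psi_{vz}&=\widehat\om_{L-v}(w,z)\psi_{uv}+\widehat\om_{L-v}(z,u)\psi_{vw},
\end{align*}
and $\psi_{wz}$ is a combination of $\psi_{uw}$ and $\psi_{vw}$.

Up to a common factor, $\psi_{vw},\psi_{uw},\psi_{uv}$ are the rows $u,v,w$ of $K_{L-u-v-w}$. By regularity they are independent on $U_\beta$. Substitute the three expansions into \eqref{Lz} and take the coefficient of $\psi_{uv}$. The factors $E$ and $\tau$ cancel, and we get
\[
\frac{\rho_{L-z}(v,w)\,\rho_{L-u}(z,w)}{\rho_{L-u}(v,w)}
=\frac{\rho_{L-z}(u,w)\,\rho_{L-v}(z,w)}{\rho_{L-v}(u,w)}.
\]
For $v,w\in U_A$ and $z\notin U_A$, \eqref{one} reduces this to
\begin{equation}\label{comp}
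\rho_{L-z}(v,w)\,\rho_{L-v}(u,w)=\rho_{L-z}(u,w)\,\rho_{L-u}(v,w).
\end{equation}

First take $u\notin U_A$. Then \eqref{comp} says that $\rho_G(v,w)$ is invariant under $G\mapsto G+u-z$. A series invariant under all shifts $[a]_\alpha$ does not depend on $\bt^{(\alpha)}$. Also, the elements $o_\alpha-o_\gamma$ with $\alpha,\gamma\notin A$ connect all charges of $\Gamma_2$ that have the same $A$-part. Hence $\rho_G(v,w)=\rho(G_A;v,w)$. Here $G_A$ is unrestricted, because $\beta\notin A$.

Now take $u\in U_A$. Then \eqref{comp} is the hypothesis of Lemma \ref{potential} in the Appendix, which yields an invertible function $f_0(D_A)$. The same argument for $B$ yields $g_0(D_B)$. With $\varphi_0=f_0g_0$, and by \eqref{one}, we have for all pairs of points
\[
\rho_G(u,v)=\frac{\varphi_0(G-u-v)\,\varphi_0(G)}{\varphi_0(G-u)\,\varphi_0(G-v)}.
\]
The skew-symmetric function belonging to $\widetilde\tau=\varphi_0\tau$ is therefore
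\[
\widehat\om_G(u,v)\,\varphi_0(G-u)\,\varphi_0(G-v)/\varphi_0(G).
\]
It satisfies all three-term relations. By Proposition \ref{equiv}, $\widetilde\tau$ solves $(H_\vartheta)$. So $\tau$ has the stated form, with $\varphi=\varphi_0^{-1}$.

Finally, let $\tau=\varphi\widetilde\tau$ be any function of this form. If $x$ is a row point and $y$ is a column point, then $x_B=0$ and $y_A=0$. So $K_D(x,y)$ equals the kernel of $\widetilde\tau$ multiplied by
\[
\frac{\varphi(D+x-y)}{\varphi(D)}=\frac{f(D_A+x_A)}{f(D_A)}\cdot\frac{g(D_B-y_B)}{g(D_B)}.
\]
These row and column factors come out of the determinant. Since $\widetilde\tau$ satisfies \eqref{add}, $\tau$ satisfies it exactly when \eqref{phi} holds. {\bf Theorem \ref{structure} is proved.}

\subsection{The identity of Adler and van Moerbeke}
We turn to the {\bf proof of Theorem \ref{avm}}. Under \eqref{dict}, equation \eqref{avmeq} is the formula of type $((0,m),(m,0))_0$. Toda tau functions satisfy it by Proposition \ref{equiv}. Hence $c_n\widetilde\tau_n$ satisfies it exactly when $c_{n-m}c_n^{m-1}=c_{n-1}^m$. It remains to show that every solution has the form $c_n\widetilde\tau_n$.

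\emph{Step 1: (A1) and (A2) hold.} Consider $K_D$ on $U_2\times U_1$. By \eqref{add}, its $m\times m$ minors at distinct points are nonzero. This gives (A1).

Suppose that $K_D$ has rank exactly $m$. Then its $m\times m$ minors are products of a function of $X$ and a function of $Y$. The same is true of $C(X,Y)$, and hence of $\tau(D+X-Y)$. Let only $x_1$ and $y_1$ vary. We find that the kernel at the base $D+\sum_{j\geq2}(x_j-y_j)$ has rank one, although its $m\times m$ minors are nonzero. So the rank exceeds $m$. The set of $z$ in (A2) is thus nonempty. It is open, and therefore infinite.

\emph{Step 2: three points in one component.} Lemma \ref{exchange} applies. Put
\[
\kappa(v)=h_v\,\eta(y,v)/\eta(y',v).
\]
Equation \eqref{prod} says that $\kappa(y_2)\cdots\kappa(y_m)=1$ for every choice of $y_2,\dots,y_m$. Hence $\kappa$ does not depend on $v$, and $\kappa^{m-1}=1$.

By Cramer's rule, applied to \eqref{lin} at two values of $x$, $\kappa$ is a quotient of power series at each charge, and it equals $1$ at $y'=y$. Power series form an integral domain, so a quotient whose $(m-1)$-th power is $1$ is constant. Thus $\kappa=1$, and $h_v$ is as in \eqref{coef}.

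Exchange $y$ and $v$ while keeping $H$ fixed. The coefficients in \eqref{lin} are unique, so $h'_v$ is also as in \eqref{coef}. This proves all relations with three points in $U_1$ and one in $U_2$. Applying the same argument after transposition gives those with three points in $U_2$ and one in $U_1$.

\emph{Step 3: two points in each component.} For $y,y'\in U_1$ and $u,v\in U_2$, let
\[
\rho=\frac{\om_G(y,u)\om_G(y',v)-\om_G(y,v)\om_G(y',u)}{\om_G(y,y')\,\om_G(u,v)}.
\]
By Step 2, for $y''\in U_1$ we have on $U_2$
\[
\om_G(y,y')\,\om_G(y'',\cdot)=\om_G(y,y'')\,\om_G(y',\cdot)-\om_G(y',y'')\,\om_G(y,\cdot).
\]
So $\rho$ does not change when $y'$ is replaced by $y''$. The same holds for each of the four points. Hence $\rho$ depends only on $G$.

Writing $\rho$ in terms of $\eta$, we see in the same way that it depends only on $H=G-y-y'-u-v$. Moving one point at fixed $G$ now shows that $\rho$ does not depend on the times. It is thus a constant $\rho(\bn)$, where $\bn$ is the charge of $G$. This constant is nonzero, because the kernels have rank greater than one.

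Choose nonzero constants $\gamma(\bn)$ recursively so that
\[
\gamma(\bn-2\mathbf e_1)\,\gamma(\bn-2\mathbf e_2)=\rho(\bn)\,\gamma(\bn-\mathbf e_1-\mathbf e_2)^2 .
\]
For $\gamma\tau$ we have $\rho=1$. The relations of Step 2 remain valid, since their three terms involve the same charges. The relations with four points in one component follow from Lemma \ref{skew}(I). By Proposition \ref{equiv}, $\gamma\tau$ solves $(H_0)$. {\bf Theorem \ref{avm} is proved.}

\section{The complete addition formulas}
Here we first classify the complete formulas of Cauchy type. After that we treat the mToda formulas with extra rows or columns.

\subsection{The classification}
The counterexamples will be deformations of one solution.

\begin{lemma}\label{seed}
For every $N$, both $(H_0)$ and $(H_1)$ have a solution given by invertible series.
\end{lemma}
\begin{proof}
For $u\in U_\alpha$ with parameter $a$, put $\zeta(u)=\alpha+a$. The series $(\zeta(u)-\zeta(v))/E(u,v)$ is symmetric, invertible and independent of $G$. Apply Lemma \ref{potential} to it, with $J=I$, and let $\tau_0,\tau_1$ be the restrictions of the resulting function $f$. Then
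\[
\om_G(u,v)=\big(\zeta(u)-\zeta(v)\big)\frac{f(G-u)f(G-v)}{f(G)},\qquad \om_G(u,*)=f(G-u).
\]
These satisfy all three-term relations, so Proposition \ref{equiv} applies.
\end{proof}

We can now {\bf prove Theorem \ref{class}}. First we show that the listed types are complete. If $P=Q=I$, the factor $\varphi$ in Theorem \ref{structure} is constant. If $A=\{\alpha\}$, $B=\emptyset$ and $p_\alpha=2$, then \eqref{phi} reads
\[
f(D_A+u+v)\,f(D_A)=f(D_A+u)\,f(D_A+v),\qquad u,v\in U_\alpha.
\]
In this case $\varphi$ multiplies the three terms of each relation by the same factor, so $\tau$ solves $(H_\vartheta)$. Transposition gives the types with $p$ and $q$ exchanged. The remaining type is Theorem \ref{avm} with $m=2$. There $c_n$ is a geometric progression, which also preserves the relations.

{\bf For the converse}, let $\widetilde\tau$ be a solution from Lemma \ref{seed}. We give $D-*$ the additional charge $n_*=-1$. For a function $b$ of the charge, put
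\[
\tau^\lambda=e^{\lambda b}\,\widetilde\tau,\qquad\lambda\in\mathbb C.
\]
The countably many constant terms in the definition of regularity are entire functions of $\lambda$, and they are nonzero at $\lambda=0$. So $\tau^\lambda$ is regular for all but countably many $\lambda$.

Call $b$ \emph{effective} if the three terms of some three-term relation acquire exponents that are not all equal. None of the terms is zero, so that relation then fails for all but countably many $\lambda$. It is therefore enough to find, for each unlisted type, an effective $b$ that preserves the formula.

If some $\alpha$ lies outside $P\cup Q$, take $b=n_\alpha^2$. It does not affect the formula, and a relation with exactly two points in $U_\alpha$ shows that it is effective. From now on let $P\cup Q=I$.

Let $Q^*=Q\cup\{*\}$ if $\vartheta=1$, and $Q^*=Q$ otherwise, and put $q_*=\vartheta$. Consider the quadratic forms $b(\bn)=\sum b_{\alpha\beta}n_\alpha n_\beta$ with
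\[
b_{\alpha\beta}=b_{\beta\alpha},\qquad b_{**}=0,\qquad b_{\alpha\beta}=0\quad(\alpha\in P,\ \beta\in Q^*),
\]
where the index $*$ occurs only if $\vartheta=1$. They form a space of dimension
\[
\nu=\tfrac12|A|(|A|+1)+\tfrac12|B|(|B|+1)+\vartheta|B|.
\]
Such a form multiplies the matrix in \eqref{add} by row and column factors. It preserves the formula as soon as the single linear condition
\[
b(p-q)=\sum_\alpha(p_\alpha+q_\alpha)\,b_{\alpha\alpha}
\]
holds.

For four points of components $\alpha,\beta,\alpha',\beta'$, the term with the pairing $\alpha\beta\,|\,\alpha'\beta'$ acquires the exponent $2\lambda(b_{\alpha\beta}+b_{\alpha'\beta'})$, up to a summand common to all three terms. Suppose that $b$ is not effective. The quadruples $(\alpha,\alpha,\beta,\beta)$ and $(\alpha,\alpha,\beta,*)$ then give $b_{\alpha\beta}=c_\alpha+c_\beta$ for all $(\alpha,\beta)\neq(*,*)$, with constants $c_\alpha$. The vanishing on $P\times Q^*$ forces $c_\alpha=c$ on $P$ and $c_\beta=-c$ on $Q^*$. So the forms that are not effective span at most a line, and they are zero if $P\cap Q\neq\emptyset$.

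A suitable $b$ therefore exists if $P\cap Q\neq\emptyset$ and $\nu\geq2$, or if $P\cap Q=\emptyset$ and $\nu\geq3$. The case $\nu=0$ is $P=Q=I$. Up to transposition, two cases remain:
\begin{itemize}
\item $A=\{\alpha\}$ and $B=\emptyset$;
\item $N=2$, $\vartheta=0$, $P=\{\alpha\}$ and $Q=I\setminus\{\alpha\}$.
\end{itemize}
Put $j=p_\alpha$. In both cases, a function $b(n_\alpha)$ preserves the formula if
\[
b(n+j)-j\,b(n+1)+(j-1)\,b(n)=0,
\]
and it is effective if its second difference is not identically zero. For $j=1$ take $b(n)=n^2$. For $j\geq3$, the polynomial $z^j-jz+j-1$ has $1$ as a root of multiplicity exactly two. So it has a root $z_0\neq0,1$, and we take $b(n)=z_0^n$. The value $j=2$ gives precisely the listed types. {\bf Theorem \ref{class} is proved.}

The listed types have $m\geq N+\vartheta$. Equality holds for $q=(1,\dots,1)$ and $p=q+\vartheta\mathbf e_1$. This gives {\bf Corollary \ref{size}}.

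\subsection{The mToda formulas with extra rows or columns}\label{secpad}
It remains to {\bf prove Theorem \ref{four}}. That the hierarchy implies \eqref{pad} is the result of \cite{GWZC}. In our notation it can be seen as follows. Iterate \eqref{schur} with $(x,y)=(o_1,o_2)$. Modulo the first $r$ extra rows, this gives
\[
\chi(u)^rK_D(u,\cdot)\equiv\chi(\cdot)^rK_{D+r\delta}(u,\cdot).
\]
Multiply a row $u\in U_1$ of \eqref{pad} by $\chi(u)^r=E(u,o_1)^{-r}$ and let $u\to o_1$. This passes from $r$ to $r+1$, starting from \eqref{add}. For $r<0$, use columns and $(x,y)=(o_2,o_1)$. Formula \eqref{pad} also shows that no $\det M$ vanishes.

Conversely, assume the two conditions of the theorem. We have $P=Q=\{1,2\}$, with $p=(i,k-i)$ and $q=(l,s-l)$. By Lemma \ref{skew}(II) and Proposition \ref{equiv}, it suffices to find two distinct points such that all relations containing both of them hold. Note that the $j$-th extra row or column has a pole of order exactly $j+1$ at $o_1$.

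\emph{Case 1: $r\leq0$.} Repeat the proof of Lemma \ref{exchange}, with the extra columns included in $F$ and $F'$. Formula \eqref{pad} again gives proportional determinants. The nonvanishing condition gives (A1) and (A2) for the enlarged set of columns. The resulting expansion of $F'_j$ may contain extra columns. But all its other terms are regular at $o_1$, so their coefficients are zero. Hence \eqref{lin} holds. The proof of Lemma \ref{pivot} now gives all relations containing two points of $U_1$.

\emph{Case 2: $r>0$ and $\vartheta=0$.} Transposition reduces this to Case 1.

\emph{Case 3: $r>0$ and $\vartheta=1$.} Choose $\alpha\in\{1,2\}$ so that the integer
\[
e=q_2-p_2+\delta_{\alpha,2}
\]
is not zero. Let $x=x_1\in U_\alpha$. Replace $x$ by a new point $x'\in U_\alpha$, and $D$ by $D'=D+x-x'$.

Let $F(y)$ be the column of $M$ at the point $y$. Let $F'(y)$ be the column of the new matrix, multiplied by $E(x',y)/E(x,y)$. We also multiply its first entry by $\tau(D')/\tau(D)$, and its entry in the row of $u$ by $E(x,u)/E(x',u)$, where $u=o_1$ for the extra rows. Then $F'_1=F_1$, and by \eqref{pad} the two determinants are equal for every $Y$ of the given type.

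Subtract multiples of $F_1$ from the other coordinates of $F$ and $F'$ so that they vanish at $*$, and delete the first coordinate. We get maps $\bar F,\bar F'$ into $\FF^{s}$ with equal determinants on $Y\setminus\{*\}$. By the nonvanishing condition, the values of $\bar F$ on each component span $\FF^s$. Lemma \ref{span} gives
\[
\bar F'=\theta_\beta T\bar F\ \text{ on }U_\beta,\qquad \theta_1^{q_1}\theta_2^{q_2}\det T=1.
\]

To compare $\theta_1$ with $\theta_2$, apply $s$ linear functionals: the residues at $x_2,\dots,x_k$ and the $r$ coefficients of the principal part at $o_1$. On $\bar F$ and $\bar F'$ they give triangular matrices. By our normalization, these have the same nonzero diagonal. Hence
\[
\theta_1^{\,p_1+r-\delta_{\alpha,1}}\,\theta_2^{\,p_2-\delta_{\alpha,2}}\det T=1.
\]
In both equations the exponents add up to $s$, so $(\theta_2/\theta_1)^e=1$. By Cramer's rule, $\theta_2/\theta_1$ is a quotient of power series, and it equals $1$ at $x'=x$. As in Step 2 above, it follows that $\theta_1=\theta_2$.

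Thus every coordinate of $F'$ is a linear combination of those of $F$, on both components and at $*$. Take the coordinate of a point $u\in X$ outside $U_\alpha$. The rows of the points of $X$ other than $x,u$ drop out by the replacement argument of Lemma \ref{exchange}. The extra rows drop out because of their poles. With $G=D+x+u$, what remains is
\[
\om_G(x',y)=h\,\om_G(x,y)+h'\,\om_G(u,y),\qquad y\in U\cup\{*\}.
\]
Putting $y=x$ and $y=x'$ determines $h,h'$ and gives $[x,x',u,y]$. Lemma \ref{skew}(I), with $v_0=u$, then gives $[x,x',x'',y]$ for $x''\in U_\alpha$. So all relations containing $x$ and $x'$ hold. {\bf Theorem \ref{four} is proved.}

\section{Conclusion and discussion}
We have studied how much of a hierarchy is contained in one of its addition formulas.
\begin{itemize}
\item \textbf{Solutions of one formula:} Theorems \ref{structure} and \ref{avm} show that, for the types considered there, a determinant identity of any size leaves only an explicit gauge freedom.
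\item \textbf{Complete formulas:} Theorem \ref{class} decides, for every $N$ and every formula of Cauchy type, whether its regular solutions are exactly the solutions of the hierarchy. The proofs of sufficiency use regularity only for minors of size at most $m+1$.
\item \textbf{The mToda hierarchy:} Theorem \ref{four} turns the addition formulas of \cite{GWZC} into characterizations whenever all four vertex operators occur.
\end{itemize}

Two questions are not settled here. For the types outside Theorems \ref{structure} and \ref{avm}, we have proved that the formula is not complete, but we have not described all its solutions. We have also not classified the formulas \eqref{pad} in which $r\neq0$ and one of the four vertex operators is absent.

\section{Appendix}
The following integration lemma is a variant of the usual argument for the existence of a tau function. Fix $J\subset I$. Below, $G$ runs over all charges and times of the components in $J$, and $u,v,w\in U_J$.

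\begin{lemma}\label{potential}
Let $\rho(G;u,v)$ be invertible and symmetric in $u,v$. Suppose that
\[
\rho(G;v,w)\,\rho(G-v;u,w)=\rho(G;u,w)\,\rho(G-u;v,w).
\]
Then there is an invertible function $f(G)$ such that
\[
\rho(G;u,v)=\frac{f(G-u-v)\,f(G)}{f(G-u)\,f(G-v)}.
\]
\end{lemma}
\begin{proof}
We first show that an invertible $h(G;v)$ with
\begin{equation}\label{closed}
h(G;v)\,h(G-v;u)=h(G;u)\,h(G-u;v)
\end{equation}
has the form $\phi(G-v)/\phi(G)$ with $\phi$ invertible. Here $h$ and $\phi$ may contain a further parameter.

By \eqref{closed} at the points $o_\alpha$, there is a function $\phi_0$ with $\phi_0(\mathbf 0,\bt)=1$ and $\phi_0(G-o_\alpha)=h(G;o_\alpha)\phi_0(G)$ for all $\alpha\in J$. After dividing $h$ by $\phi_0(G-v)/\phi_0(G)$, we may assume that $h(G;o_\alpha)=1$. Then \eqref{closed} with $u=o_\alpha$ shows that $h$ does not depend on the charge.

By \eqref{closed}, the product
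\[
h(0;v_1)\,h(-v_1;v_2)\cdots h(-v_1-\dots-v_{j-1};v_j)
\]
is symmetric in the points. It is unchanged when a point $o_\alpha$ is appended. So it is a series in the power sums of the parameters of each component. That is, it equals $\phi(-v_1-\dots-v_j)$ for one invertible series $\phi$ in the times, which does not depend on $j$. The identity $\phi(G-v)=h(G;v)\phi(G)$ holds for $G=-v_1-\dots-v_j$ with any number of points, and hence for all $G$. This proves the claim.

Apply the claim to $\rho(G;v,w)$, with $w$ as the further parameter. We get $\rho(G;v,w)=h(G-v;w)/h(G;w)$ for an invertible $h$. The symmetry of $\rho$ is now \eqref{closed} for this $h$. A second application gives $h(G;w)=f(G-w)/f(G)$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AvM} M. Adler and P. van Moerbeke, The spectrum of coupled random matrices, Ann. of Math. 149 (1999), 921--976.
\bibitem{Doliwa} A. Doliwa, Desargues maps and the Hirota--Miwa equation, arXiv:0906.1000.
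\bibitem{GWZC} W. Guan, S. Wang, B. Zhang and J. Cheng, The transformations of the mToda hierarchy in tau functions, arXiv:2608.24185.
\bibitem{KvdL} V. G. Kac and J. W. van de Leur, The $n$-component KP hierarchy and representation theory, J. Math. Phys. 44 (2003), 3245--3293.
\bibitem{Nakayashiki} A. Nakayashiki, Degenerate addition formulas of the KP hierarchy and applications, arXiv:2511.22876.
\bibitem{Rui} W. Rui, W. Guan, Y. Yang and J. Cheng, The modified Toda hierarchy, arXiv:2408.09450.
\bibitem{SZ} A. Savchenko and A. Zabrodin, Integrable hierarchies with zero dispersion and elliptic curves, arXiv:2606.01354.
\bibitem{Shigyo} Y. Shigyo, On addition formulae of KP, mKP and BKP hierarchies, SIGMA 9 (2013), 035.
\bibitem{Takasaki} K. Takasaki, Differential Fay identities and auxiliary linear problem of integrable hierarchies, arXiv:0710.5356.
\bibitem{TT} K. Takasaki and T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math. Phys. 7 (1995), 743--808.
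\bibitem{Teo1} L.-P. Teo, Fay-like identities of the Toda lattice hierarchy and its dispersionless limit, arXiv:nlin/0606059.
\bibitem{Teo2} L.-P. Teo, The multicomponent KP hierarchy: differential Fay identities and Lax equations, arXiv:1010.5866.
\end{thebibliography}

\end{document}
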